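\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Welfare and Revenue of Buy-many Auctions with Unverified Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a seller who auctions $n$ items and cannot verify who is bidding. A buyer may take part under any number of names and keep everything these names win. Auctions in which this never pays are called Sybil-proof, or false-name-proof. They are the many-buyer counterpart of buy-many mechanisms. To our knowledge, every Sybil-proof auction known for general valuations loses a factor linear in $n$ in welfare, as selling the grand bundle does.

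Our first result breaks this barrier. We give a randomized Sybil-proof auction that is an $O(\sqrt{n\log n})$-approximation to the optimal welfare, for arbitrary monotone valuations and without a prior. Its revenue approximates, within the same order, the optimal welfare with one buyer removed.

Our second result shows that lotteries are essential. Every deterministic Sybil-proof auction, and every distribution over such auctions, loses a factor $n^{1-o(1)}$. Among auctions whose lotteries are nested, as ours are, a loss of $\Omega(\sqrt n)$ is unavoidable. Every Sybil-proof auction loses $\Omega(\log n)$.
\end{abstract}

\section{Introduction}

A seller with several items and one buyer can earn unboundedly more from a complicated menu of lotteries than from any simple menu \cite{BCKW,HN}. Such menus depend on stopping the buyer after one purchase. If she may come back as often as she likes, the problem becomes much better behaved. Item pricing is then within a factor $O(\log n)$ of optimal \cite{BCKW,CTT19}, where $n$ is the number of items. Chawla, Teng and Tzamos \cite{CTT20} showed further that the optimal ``buy-many'' revenue is continuous in the buyer's values, and that finite menus nearly attain it.

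Later work extends the buy-many constraint to several buyers by imposing it on each buyer's menu separately \cite{CRTT,CCDHKR}. This presumes that the seller knows who is who. A seller who cannot recognize a returning buyer faces a harder problem: the buyer can enter as several competitors, and her bids then change one another's prices. For example, suppose that a rival values a pair of items at $1$. In the VCG auction, a buyer who wants the pair must pay $1$. If she instead bids $2$ for each item under two different names, she wins both and pays nothing.

Yokoo, Sakurai and Matsubara \cite{YSM04} introduced the requirement that no such manipulation be profitable, and proved that it is incompatible with full efficiency. The basic question since then has been how much must be given up. A second-price auction for the grand bundle is Sybil-proof and obtains a $1/n$ fraction of the optimal welfare. More elaborate protocols have been designed \cite{YSM01,Yokoo}, but Iwasaki et al.\ \cite{Iwasaki} observed that the existing ones are no better in the worst case. They obtained a fraction $2/(n+1)$ for single-minded buyers, and showed it to be optimal for deterministic auctions under further axioms, including an ``independence of irrelevant goods'' condition. We know of no later sublinear guarantee. This paper gives one, and identifies the feature of an auction that makes it possible.

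\paragraph{A Sublinear Guarantee.}
We construct a Sybil-proof auction whose expected welfare is within a factor $1.3\sqrt{n(1+\ln n)}$ of the optimum (Theorem~\ref{thm:main}). Valuations may have arbitrary complements and substitutes, and the seller needs no information about their scale or about the number of buyers. The auction also earns, up to a further factor of $4$, the same fraction of the optimal welfare with one buyer removed. This is the revenue benchmark for prior-free combinatorial auctions used by Micali and Valiant \cite{MV}.

The auction is short to describe. It reserves disjoint bundles so as to maximize a norm of the buyers' values, close to the Euclidean norm, and then delivers each bundle with a probability roughly proportional to its value. One random threshold decides all deliveries. If a single buyer is large compared with the norm, she receives the grand bundle instead. Payments are VCG payments, so the auction is maximal in a distributional range in the sense of \cite{DD,LS}. That framework was developed to cope with computational limits. Here we choose the range so that a false name always pays at least as much as it can save its owner. Our result concerns incentives only, and the auction does not run in polynomial time.

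\paragraph{The Need for Lotteries.}
For a single buyer, the buy-many constraint leaves lotteries with at most a logarithmic advantage. With many unverified buyers their advantage is polynomial. We show that every deterministic Sybil-proof auction loses a factor $n/2^{O(\sqrt{\log n})}$, and so does every distribution over such auctions (Theorem~\ref{thm:det}). For deterministic auctions, this recovers the bound of \cite{Iwasaki} up to a factor $n^{o(1)}$ without the additional axioms.

The same construction limits auctions that do use lotteries. Call an auction nested if, for any two bids, the less likely winner wins only when the other one does. Deterministic auctions are nested, and so is ours. We show that every nested Sybil-proof auction loses $\Omega(\sqrt n)$ (Theorem~\ref{thm:nested}), so our auction is optimal in this class up to a factor $O(\sqrt{\log n})$. With no restriction on the lotteries we prove only a bound of $\Omega(\log n)$ (Theorem~\ref{thm:all}). Whether non-nested lotteries can beat $\sqrt n$ remains open.

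Two ingredients of the lower bounds have precedents. Lemma~\ref{lem:core} is a version of the link between false names and the core found by Day and Milgrom \cite{DM}. Lemma~\ref{lem:crowd} duplicates bids, in the spirit of the characterization of single-parameter Sybil-proof mechanisms by Pan et al.\ \cite{Pan}.

\section{Preliminaries}

A seller has $n\ge2$ items and faces an unknown number of risk-neutral buyers with quasi-linear utility. A \emph{valuation} is a monotone function $v:2^{[n]}\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. It is \emph{single-minded} for a nonempty set $T$ with value $z$ if it equals $z$ on supersets of $T$ and $0$ elsewhere. A \emph{bid} is a valuation together with a name, which is a positive integer. A \emph{profile} $B$ is a finite set of bids with distinct names. We write $B-i$ for $B$ without bid $i$, and $B+v$ for $B$ with an added bid $v$.

A mechanism maps every profile to a random assignment of disjoint bundles to the bids, together with nonnegative payments. All mechanisms are individually rational: the expected payment of a bid is at most its expected declared value. A bid is \emph{served} if it receives a bundle to which it assigns positive value.

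\paragraph{Sybil-proofness.}
A buyer who submits several bids receives the union of their bundles and pays the sum of their payments.

\begin{definition}
A mechanism is \textbf{Sybil-proof} if the following holds for every profile $B_0$ of other bids and every valuation $v$. The expected utility of a buyer with valuation $v$ from bidding $v$, under any one name unused in $B_0$, is at least her expected utility from submitting any finite set of bids under names unused in $B_0$.
\end{definition}

Taking a single false bid shows that a Sybil-proof mechanism is truthful in expectation. As in \cite{YSM04}, bids are simultaneous and binding. We do not consider the stronger model of \cite{GC}, in which bids can be withdrawn.

\paragraph{Kinds of Randomization.}
A mechanism is \emph{universally Sybil-proof} if it is a distribution over deterministic Sybil-proof mechanisms. It is \emph{nested} if, in every profile, the probability that two given bids are both served is the smaller of their two probabilities of being served.

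\paragraph{Welfare and Revenue.}
Let $\opt(B)$ be the maximum of $\sum_i b_i(S_i)$ over disjoint bundles $S_i$, where $b_i$ is the valuation in bid $i$. Let $\opt^-(B)=\min_i\opt(B-i)$. A mechanism is an \emph{$\alpha$-approximation for welfare} if its expected welfare is at least $\opt(B)/\alpha$ on every profile $B$. It is an \emph{$\alpha$-approximation for revenue} if its expected revenue is always at least $\opt^-(B)/\alpha$. Revenue is at most welfare, so either guarantee implies expected welfare at least $\opt^-(B)/\alpha$.

\section{A Sublinear Guarantee}

This section proves our main result.

\begin{theorem}\label{thm:main}
Let $\alpha=e^{1/4}\sqrt{n(1+\ln n)}$. There is a nested Sybil-proof mechanism for arbitrary valuations that is an $\alpha$-approximation for welfare and a $4\alpha$-approximation for revenue. Under every outcome of its lottery, each bid pays at most its declared value for what it receives.
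\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first give the intuition. In VCG, a false name lowers the price paid by its owner's other names by adding to the objective, and it may do so for free. Suppose instead that a bid of value $a$ is served with probability $a/V$, for a fixed large $V$, and that the objective counts it as $a^2/(2V)$. Then such a bid pays at least $a^2/(2V)$ even without competition, which is as much as it adds to the objective. The difficulty is that $V$ must be inferred from the bids, and false names can move it. We absorb this effect by raising the exponent slightly above $2$, and by selling the grand bundle whenever one bid could move the scale much.

\paragraph{The mechanism.}
Set
\[
p=2+\frac1{\ln n},\qquad q=\frac p{p-1},\qquad \eta=\frac1{\sqrt{1+\ln n}}.
\]
These satisfy $(p-1)(1-\eta^2)=1$, so we may define
\begin{equation}\label{eq:kappa}
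\kappa=\frac{(1-\eta^2)^{1/p}}{q}=\frac{(1-\eta^2)^{1/p-1}}{p}.
\end{equation}
A \emph{plan} for a profile $B$ gives each bid $i$ a bundle $S_i$ and a probability $y_i$, with the bundles disjoint. Two kinds of plan are allowed.
\begin{itemize}
\item In a \emph{bundle plan}, one bid has $S_i=[n]$ and $y_i=1$, and all others have $S_j=\emptyset$ and $y_j=0$.
\item In a \emph{spread plan}, the bundles are arbitrary and $\|y\|_q\le\eta$.
\end{itemize}
The value of a plan is $\sum_i y_ib_i(S_i)$. Let $\Phi(B)$ be the largest value of a plan, with $\Phi(\emptyset)=0$.

If $\Phi(B)=0$, the mechanism sells nothing. Otherwise it selects a plan of value $\Phi(B)$, breaking ties by any fixed rule, and sets
\begin{equation}\label{eq:pay}
P_i=\Phi(B-i)-\sum_{j\ne i}y_jb_j(S_j).
\end{equation}
It draws one number $\theta$ uniformly from $[0,1]$. If $\theta<y_i$, bid $i$ receives $S_i$ and pays $P_i/y_i$. Otherwise it receives nothing and pays nothing.

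Deleting a bid from a plan leaves a plan. Also, a plan for $B-i$ extends to $B$ by giving bid $i$ nothing. Hence $\Phi$ is monotone in the profile and $0\le P_i\le y_ib_i(S_i)$. This gives the last claim of the theorem, and shows that $P_i$ is the expected payment even when $y_i=0$. The utility of a truthful bid $i$ is $\Phi(B)-\Phi(B-i)$.

The next lemma describes the optimal spread plans. It shows that in such a plan a bid is served exactly when $\theta<y_i$, so the mechanism is nested.

\begin{lemma}\label{lem:shares}
Suppose that the selected plan is a spread plan, and write $\Phi=\Phi(B)>0$. Define the share of bid $i$ by $w_i=y_ib_i(S_i)/\Phi$. Then $\sum_iw_i=1$, and for every $i$,
\[
y_i^q=\eta^qw_i,\qquad w_i\le\eta^2,\qquad \Phi(B-i)\ge(1-w_i)^{1/p}\,\Phi,\qquad P_i\ge(1-\kappa)w_i\Phi.
\]
\end{lemma}

\begin{proof}
Let $a_i=b_i(S_i)$ and $N=\|a\|_p$. By H\"older's inequality and its equality case, $\Phi=\eta N$ and $y_i=\eta(a_i/N)^{p-1}$. Therefore $w_i=(a_i/N)^p$ and $y_i^q=\eta^qw_i$.

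The bundle plan for bid $i$ is available, so $a_i\le b_i([n])\le\Phi=\eta N$. Hence $w_i\le\eta^p\le\eta^2$.

Keeping the other bundles and choosing the best probabilities for them gives
\[
\Phi(B-i)\ge\eta(N^p-a_i^p)^{1/p}=(1-w_i)^{1/p}\,\Phi.
\]
On $[0,\eta^2]$ the derivative of $w\mapsto(1-w)^{1/p}$ is at least $-\kappa$, by the second expression in \eqref{eq:kappa}. Thus $\Phi(B-i)\ge(1-\kappa w_i)\Phi$. By \eqref{eq:pay}, $P_i=\Phi(B-i)-(1-w_i)\Phi\ge(1-\kappa)w_i\Phi$.
\end{proof}

\paragraph{Sybil-proofness.}
Fix a profile $B_0$ of other bids and a buyer with valuation $v$. Let $\Phi_0=\Phi(B_0)$ and $\Phi_v=\Phi(B_0+v)$. Her truthful utility is $\Phi_v-\Phi_0\ge0$, whichever name she uses. Suppose that she instead submits bids $1,\dots,m$, producing the profile $B$. Let $U$ be her expected utility. We must show that $U\le\Phi_v-\Phi_0$.

If nothing is sold, or if the selected plan is a bundle plan for a bid in $B_0$, then $U=0$. If it is a bundle plan for one of her bids $t$, then
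\[
U=v([n])-\Phi(B-t)\le\Phi_v-\Phi_0 .
\]

Now suppose that a spread plan is selected, and use the notation of Lemma~\ref{lem:shares}. Number her bids so that $w_1$ is the largest of their shares. Then $y_1$ is also the largest of their probabilities. Let
\[
S=\bigcup_{t=1}^mS_t,\qquad \beta=\sum_{t=2}^mw_t<1,\qquad \rho=(1-\beta)^{1/q}.
\]
She receives nothing unless $\theta<y_1$, and she never receives more than $S$. Her expected value is therefore at most $y_1v(S)$. Bid $1$ pays $\Phi(B-1)-(1-w_1)\Phi$. By Lemma~\ref{lem:shares}, her other bids pay at least $(1-\kappa)\beta\Phi$ in total. Hence
\begin{equation}\label{eq:attack}
U\le\Big[y_1v(S)+(1-w_1-\beta)\Phi\Big]-\Phi(B-1)+\kappa\beta\Phi .
\end{equation}

The bracket equals $y_1v(S)+\sum_{j\in B_0}y_jb_j(S_j)$. The probabilities appearing in this sum have $q$-norm $\eta\rho$, because $y_i^q=\eta^qw_i$. Dividing them by $\rho$ gives a spread plan for $B_0+v$ in which the buyer's bundle is $S$. So the bracket is at most $\rho\Phi_v$. Since $\Phi(B-1)\ge\Phi_0$, inequality \eqref{eq:attack} yields
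\begin{equation}\label{eq:attack2}
U\le\rho(\Phi_v-\Phi_0)-(1-\rho)\Phi(B-1)+\kappa\beta\Phi .
\end{equation}
By concavity, $1-\rho\ge\beta/q$. By Lemma~\ref{lem:shares}, $\Phi(B-1)\ge(1-\eta^2)^{1/p}\Phi$. The first expression in \eqref{eq:kappa} now gives
\[
(1-\rho)\Phi(B-1)\ge\kappa\beta\Phi .
\]
Substituting in \eqref{eq:attack2}, we obtain $U\le\rho(\Phi_v-\Phi_0)\le\Phi_v-\Phi_0$.

\paragraph{Welfare and revenue.}
The expected welfare is $\Phi(B)$. Let $a^*$ be the vector of values in an optimal allocation. It has at most $n$ nonzero entries, so
\[
\Phi(B)\ge\eta\|a^*\|_p\ge\eta\,n^{-1/q}\,\opt(B).
\]
Since $1/q=\frac12+\frac{p-2}{2p}\le\frac12+\frac1{4\ln n}$, we have $n^{1/q}\le e^{1/4}\sqrt n$. Thus $\Phi(B)\ge\opt(B)/\alpha$ for every profile $B$.

If a bundle plan for bid $i$ is selected, the revenue is $\Phi(B-i)\ge\opt^-(B)/\alpha$. If a spread plan is selected, Lemma~\ref{lem:shares} shows that the revenue is at least $(1-\kappa)\Phi(B)$. Finally, $1-\kappa\ge1-1/q=1/p\ge1/4$.
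\end{proof}

The analysis holds for every tie-breaking rule, so ties may also be broken at random to make the mechanism anonymous. If some optimal allocation serves only $k$ buyers, the same calculation gives the welfare ratio $e^{1/4}\sqrt{k(1+\ln n)}$.

\section{The Need for Lotteries}

We now turn to lower bounds. They hold even when every valuation and every false bid is single-minded for at most two items. Section~\ref{sec:family} constructs a family of profiles and proves three lemmas about it. Section~\ref{sec:det} applies them to universally Sybil-proof mechanisms, and Section~\ref{sec:lot} to mechanisms with lotteries.

The idea is as follows. Each item has an ``owner'' who wants only that item, and the owners are arranged in levels of decreasing value. Each pair of items is wanted by a large crowd, whose value is just below that of the higher of the two owners. Crowds almost never win, but they force owners of the same level to pay for their items. Because crowds almost never win, anyone can forge them at no cost. This lets us bound what an owner receives by what she would receive one level higher.

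\subsection{Owners and Crowds}\label{sec:family}

Fix a Sybil-proof mechanism, values $v_1>\dots>v_D>0$, and sizes $n_1,\dots,n_D$ with $\sum_kn_k\le n$. We use $\sum_kn_k$ of the items. A \emph{leveling} $\lambda$ assigns each of them a level in $[D]$. The \emph{base leveling} $\lambda_0$ puts $n_k$ items at level $k$.

Fix a small $\delta>0$, and let $f_k=(1-\delta)v_k$. The \emph{owner} of item $a$ is a single-minded bid for $\{a\}$ with value $v_{\lambda(a)}$. A \emph{level-$k$ crowd} on $\{a,b\}$ consists of many copies of the single-minded bid for $\{a,b\}$ with value $f_k$. We use two kinds of profile.
\begin{itemize}
\item $G(\lambda)$ contains all owners and, on every pair $\{a,b\}$, a crowd of level $\min\{\lambda(a),\lambda(b)\}$.
\item $H_k(\lambda)$ is the part of $G(\lambda)$ consisting of all owners, all crowds of levels $1,\dots,k-1$, and those level-$k$ crowds whose two items both have level $k$.
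\end{itemize}

Profiles are presented to the mechanism at random. Fix a large integer $R$. The crowd on each pair has $2^r$ members, where $r$ is uniform in $\{R+1,\dots,2R\}$, independently across pairs. The items are renamed by a uniformly random permutation. The bids receive uniformly random distinct names from a fixed finite pool, large enough for every profile we consider. We call these three choices a \emph{presentation}.

Unless stated otherwise, probabilities, payments and utilities are averaged over the presentation. Sybil-proofness survives this averaging, since a buyer can draw her false names uniformly from the unused part of the pool. By symmetry, owners of the same level have the same averaged outcomes, both in $G(\lambda)$ and in $H_k(\lambda)$.

We write $o(1)$ for a quantity that vanishes when first $R\to\infty$ and then $\delta\to0$, with $n$ fixed. There are finitely many levelings, so these terms are uniform over them.

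\begin{lemma}\label{lem:crowd}
Suppose that a profile contains a level-$k$ crowd on $\{a,b\}$ and a single-minded bid for $\{a\}$ with value $z\ge v_k$. Then the probability that some member of the crowd is served is at most $2/(\delta R)$. In particular, the crowd's total value and total payment are $o(1)$.
\end{lemma}

\begin{proof}
Condition on the crowd having $2^r$ members. Let $s(r)$ be the probability that one of them is served, and let $u(r)\in[0,z]$ be the utility of the buyer who wants $a$.

When the crowd has $2^{r-1}$ members, this buyer can submit her true bid together with $2^{r-1}$ more copies of the crowd's bid. By symmetry, one of her copies is served with probability $s(r)/2$. In that event she obtains item $a$, and her true bid does not. By individual rationality her copies pay at most $f_ks(r)/2$ in expectation. Therefore
\[
u(r-1)\ge u(r)+(z-f_k)s(r)/2\ge u(r)+\delta z\,s(r)/2 .
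\]
Summing over $r=R+1,\dots,2R$ gives $\sum_rs(r)\le2/\delta$.
\end{proof}

\begin{lemma}\label{lem:core}
Fix any presentation of a profile that contains the owners of $a$ and $b$ and a level-$k$ crowd on $\{a,b\}$. Let $\pi_a,\pi_b$ be the two owners' expected payments. Then
\[
f_k\cdot\Pr[\text{both owners are served}]\le\pi_a+\pi_b+2^{1-R}f_k .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the profile, and let $Q'$ be $Q$ without the two owners. At most one member of the crowd is served at a time. So the members' utilities in $Q'$ sum to at most $f_k$, and their payments in $Q$ also sum to at most $f_k$. Hence there is a member for whom the utility $u$ in $Q'$ and the payment $\pi$ in $Q$ satisfy $u+\pi\le2^{1-R}f_k$.

This member can turn $Q'$ into $Q$ by adding the two owners' bids to her own. Doing so gives her utility at least $f_k\Pr[\text{both are served}]-\pi_a-\pi_b-\pi$. By Sybil-proofness this is at most $u$.
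\end{proof}

Let $u_j(z\mid Q)$ be the utility of the owner of $j$ when her value is changed to $z$ and she bids truthfully against the rest of $Q$.

\begin{lemma}\label{lem:promote}
Let $\lambda(j)=k+1$, and let $\lambda'$ be $\lambda$ with $j$ moved to level $k$. Let $Q$ be $G(\lambda)$ or $H_{k+1}(\lambda)$. Suppose that in $Q$ the owner of $j$ has utility $U$ and is served with probability $x$. Then for every $z\ge v_{k+1}$,
\[
U+(z-v_{k+1})x\le u_j\big(z\mid H_k(\lambda')\big)+o(1).
\]
\end{lemma}

\begin{proof}
A buyer with value $z$ can bid $v_{k+1}$, so the left side is at most $u_j(z\mid Q)$.

The profiles $Q$ and $H_k(\lambda')$ have the same owners, apart from the owner of $j$. Every crowd of $H_k(\lambda')$ also appears in $Q$, with the same level. This is clear for levels $1,\dots,k-1$. A level-$k$ crowd of $H_k(\lambda')$ is on a pair whose smaller level under $\lambda$ is $k$, and $Q$ contains all such crowds.

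So the owner of $j$, with value $z$ and facing the rest of $H_k(\lambda')$, can bid truthfully and forge the missing crowds. The result is $Q$ with her value raised to $z$. Since $z\ge v_{k+1}$, every crowd in that profile satisfies the hypothesis of Lemma~\ref{lem:crowd}. The forged crowds therefore pay $o(1)$, and Sybil-proofness gives $u_j(z\mid H_k(\lambda'))\ge u_j(z\mid Q)-o(1)$.
\end{proof}

All three lower bounds use the profile $G(\lambda_0)$. Let $x_k$ be the probability that a given level-$k$ owner is served there. By Lemma~\ref{lem:crowd}, the expected welfare is $\sum_kn_kv_kx_k+o(1)$. In every presentation, $\opt^-\ge(n_D-1)v_D$. So an $\alpha$-approximation for welfare or for revenue satisfies
\begin{equation}\label{eq:ratio}
\frac{(n_D-1)v_D}{\alpha}\le\sum_{k=1}^Dn_kv_kx_k+o(1).
\end{equation}
In what follows we assume that $n$ is larger than a suitable constant.

\subsection{Mechanisms without Lotteries}\label{sec:det}

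\begin{theorem}\label{thm:det}
If a universally Sybil-proof mechanism is an $\alpha$-approximation for welfare or for revenue, then $\alpha\ge n/2^{O(\sqrt{\log n})}$.
\end{theorem}

\begin{proof}
In a deterministic mechanism, at most one owner per level can have a low price. We combine this fact with Lemma~\ref{lem:promote}.

Take $D=\lfloor\sqrt{\log_2n-1}\rfloor$, $v_k=4^{-k}$ and $n_k=2^{Dk}$. Then $\sum_kn_k\le2^{D^2+1}\le n$. Fix $k<D$ and an item $j$ of level $k+1$ under $\lambda_0$. Let $\lambda'$ be $\lambda_0$ with $j$ moved to level $k$, and let $z=\frac38v_k=\frac32v_{k+1}$.

Fix a presentation of $H_k(\lambda')$ and one of the deterministic mechanisms in the distribution. Call a level-$k$ item $a$ \emph{cheap} if its owner would be served at a price below $z$ by bidding $z$. By truthfulness, such an owner is also served at a price below $z$ when she bids $v_k$. If two items were cheap, Lemma~\ref{lem:core} would give
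\[
(1-2^{1-R})(1-\delta)v_k<2z=\tfrac34v_k,
\]
which is false for small $\delta$ and large $R$. So at most one item is cheap.

An owner with value $z$ has utility at most $z$ if her item is cheap, and zero otherwise. The $n_k+1$ items of level $k$ are symmetric, so averaging gives $u_j(z\mid H_k(\lambda'))\le z/n_k$. Lemma~\ref{lem:promote} then gives $x_{k+1}\le3/n_k+o(1)$. Hence
\[
\sum_kn_kv_kx_k\le\frac{2^D}4+\sum_{k\ge1}\frac{3\cdot2^D}{4^{k+1}}+o(1)=2^{D-1}+o(1).
\]
By \eqref{eq:ratio}, $\alpha\ge(2^{D^2}-1)\,4^{-D}\,2^{1-D}\ge2^{D^2-3D}$. Since $D^2\ge\log_2n-2D-2$, the theorem follows.
\end{proof}

\subsection{Mechanisms with Lotteries}\label{sec:lot}

A randomized mechanism can offer an owner a cheap lottery along with an expensive upgrade, so the preceding argument fails. We track utilities from level to level instead.

Call a leveling \emph{$k$-admissible} if it has exactly $n_i$ items at each level $i<k$ and at least $n_k$ items at level $k$. Let $\mu_kv_k$ be the largest utility of a level-$k$ owner in $H_k(\lambda)$, over all $k$-admissible $\lambda$. Then $0\le\mu_k\le1$. Write $c_k=v_k/v_{k+1}$.

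If $\lambda$ is $(k+1)$-admissible, then the leveling $\lambda'$ of Lemma~\ref{lem:promote} is $k$-admissible. With $z=v_k$, and in the notation of that lemma, we get
\begin{equation}\label{eq:step}
\frac U{v_{k+1}}+(c_k-1)x\le c_k\mu_k+o(1).
\end{equation}
The base leveling is admissible for every level. Taking $Q=G(\lambda_0)$ gives
\begin{equation}\label{eq:serve}
x_{k+1}\le\frac{c_k}{c_k-1}\,\mu_k+o(1).
\end{equation}

\begin{theorem}\label{thm:nested}
If a distribution over nested Sybil-proof mechanisms is an $\alpha$-approximation for welfare or for revenue, then $\alpha=\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
We show that owners pay about half of their value. This forces $\mu_k$ to fall in proportion to $v_k$, as the service probabilities in Theorem~\ref{thm:main} nearly do.

Consider $H_k(\lambda)$ for a $k$-admissible $\lambda$, and let $t\ge n_k$ be the number of level-$k$ owners. Fix a presentation and one of the nested mechanisms in the distribution. Order these owners so that their service probabilities satisfy $\xi_1\ge\dots\ge\xi_t$, and let $\pi_i$ be their payments. Owners $i$ and $i+1$ are both served with probability $\xi_{i+1}$. So Lemma~\ref{lem:core} gives $f_k\xi_{i+1}\le\pi_i+\pi_{i+1}+o(1)$. Summing over $i<t$,
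\[
f_k\Big(\sum_i\xi_i-1\Big)\le2\sum_i\pi_i+o(1).
\]
Now average. If $x$, $\pi$ and $U=v_kx-\pi$ denote a level-$k$ owner's service probability, payment and utility, then $\pi\ge\frac{v_k}2(x-1/n_k)-o(1)$. Equivalently,
\begin{equation}\label{eq:half}
x\ge\frac{2U}{v_k}-\frac1{n_k}-o(1).
\end{equation}

Apply \eqref{eq:half} at level $k+1$ to a leveling that attains $\mu_{k+1}$, and substitute in \eqref{eq:step}. This gives
\[
(2c_k-1)\mu_{k+1}\le c_k\mu_k+\frac{c_k-1}{n_{k+1}}+o(1).
\]
Divide by $(2c_k-1)v_{k+1}$. Using $c^2/(2c-1)\le1+(c-1)^2$ for $c\ge1$, we obtain
\begin{equation}\label{eq:rec}
\frac{\mu_{k+1}}{v_{k+1}}\le\big(1+(c_k-1)^2\big)\frac{\mu_k}{v_k}+\frac{c_k-1}{n_{k+1}v_{k+1}}+o(1).
\end{equation}

Let $K=\lfloor n^{1/8}\rfloor$ and $D=K+1$. For $k\le K$, take $v_k=k^{-4}$ and $n_k=k^5$. At the last level, take $v_D=v_K/2$ and $n_D=\lfloor n/2\rfloor$. The number of items used is at most $K^6+n/2\le n$.

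For $k<K$ we have $4/k\le c_k-1\le15/k$ and $n_{k+1}v_{k+1}=k+1$. Thus both $(c_k-1)^2$ and the additive term $(c_k-1)/(n_{k+1}v_{k+1})$ in \eqref{eq:rec} are $O(k^{-2})$. Since $\mu_1/v_1\le1$, it follows that $\mu_k\le Cv_k+o(1)$ for all $k\le K$, where $C$ is an absolute constant.

By \eqref{eq:serve}, $x_{k+1}=O(k^{-3})+o(1)$ for $k<K$, and $x_D=O(K^{-4})+o(1)$. Therefore
\[
\sum_kn_kv_kx_k\le1+\sum_{k<K}(k+1)\cdot O(k^{-3})+O(nK^{-8})+o(1)=O(1).
\]
Since $(n_D-1)v_D=\Omega(\sqrt n)$, the theorem follows from \eqref{eq:ratio}.
\end{proof}

Without nestedness, two owners who are each served with probability $x$ may be served together with probability only about $x^2$. Lemma~\ref{lem:core} is then weaker, but it still rules out a constant ratio. The proof appears in the appendix.

\begin{theorem}\label{thm:all}
If a Sybil-proof mechanism is an $\alpha$-approximation for welfare or for revenue, then $\alpha=\Omega(\log n)$.
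\end{theorem}

\appendix
\section{Omitted proofs}

\noindent\textbf{Theorem~\ref{thm:all}.} \emph{If a Sybil-proof mechanism is an $\alpha$-approximation for welfare or for revenue, then $\alpha=\Omega(\log n)$.}

\begin{proof}
Take $D=\lfloor\log_4(n/2)\rfloor$, $v_k=2^{-k}$ and $n_k=4^k$. Then $\sum_kn_k\le n$ and $c_k=2$.

Consider $H_k(\lambda)$ for a $k$-admissible $\lambda$, with $t\ge n_k$ owners at level $k$. Let $x$, $\pi$ and $U$ be the service probability, payment and utility of each of them. Let $Z$ be the number of them who are served. Summing Lemma~\ref{lem:core} over all pairs and averaging over presentations gives
\[
\tfrac12f_k\,\E[Z(Z-1)]\le t(t-1)\pi+o(1).
\]
By Jensen's inequality, $\E[Z(Z-1)]\ge t^2x^2-tx$. Therefore
\[
\pi\ge\frac{v_k}2\Big(x^2-\frac{x(1-x)}{t-1}\Big)-o(1)\ge\frac{v_k}2\Big(x^2-\frac1{n_k}\Big)-o(1).
\]
Write $\mu=U/v_k=x-\pi/v_k$. Since $0\le\mu\le x$, we get $x\ge\mu+\mu^2/2-1/(2n_k)-o(1)$.

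Apply this at level $k+1$ to a leveling that attains $\mu_{k+1}$, and substitute in \eqref{eq:step}:
\[
\mu_{k+1}+\frac{\mu_{k+1}^2}4\le\mu_k+4^{-k-2}+o(1).
\]
We claim that $\mu_k\le16/k$ for all $k$, once the $o(1)$ terms are small enough. This holds for $k=1$. If it holds for $k$ and fails for $k+1$, then
\[
\frac{64}{(k+1)^2}<\frac{16}{k(k+1)}+4^{-k-2}+o(1)\le\frac{33}{(k+1)^2}+o(1),
\]
which is a contradiction.

By \eqref{eq:serve}, $x_{k+1}\le32/k+o(1)$. Hence
\[
\sum_kn_kv_kx_k\le2+\sum_{k=1}^{D-1}\frac{32\cdot2^{k+1}}k+o(1)=O(2^D/D).
\]
Since $(n_D-1)v_D\ge2^{D-1}$, inequality \eqref{eq:ratio} gives $\alpha=\Omega(D)=\Omega(\log n)$.
\end{proof}

\end{document}
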